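\documentclass[a4paper]{amsart}

\newtheorem{dfn}{Definition}[section]
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{theo}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ra}{\rightarrow}
\newcommand{\ten}{\otimes}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cu}{\epsilon}
\newcommand{\cm}{\Delta}
\newcommand{\Cc}{\mathcal{C}^{\infty}_{c}}
\newcommand{\EtGPD}{\mathsf{EtGPD}}
\newcommand{\HoALGD}{\mathsf{HoALGD}}
\newcommand{\LgHoALGD}{\mathsf{LgHoALGD}}

\title[Triangular bialgebroids and \'{e}tale Lie groupoids]
      {Triangular bialgebroids and the Morita category
       of \'{e}tale Lie groupoids}
\author{Claude}
\date{Autonomous unpublished manuscript}


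\begin{document}

\begin{abstract}
Kali\v{s}nik and Mr\v{c}un proved that convolution gives an
equivalence from the Morita category of \'{e}tale Lie groupoids to
that of locally grouplike Hopf algebroids. We give a short proof of
their theorem. We show, without using an antipode, that a locally
grouplike bialgebroid is the convolution bialgebroid of an \'{e}tale
category. Applied to a Hopf algebroid, this produces the groupoid.
Applied to the triangular matrix algebra of a bimodule, it produces
the bundle together with its moment map and both of its actions.
\end{abstract}

\maketitle

\section{Introduction}

Orbifolds and leaf spaces of foliations can be presented by \'{e}tale
Lie groupoids, and maps between them by principal bundles
\cite{MoMr}. Noncommutative geometry studies such a space through the
convolution algebra $\Cc(G)$ of a presenting groupoid $G$ \cite{Con}.
A principal $H$-bundle $P$ over $G$ then becomes a
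$\Cc(G)$-$\Cc(H)$-bimodule $\Cc(P)$ \cite{Mrc99}, and both the
algebras and the bimodules carry comultiplications \cite{Mrc01}.

No information is lost in this passage. Mr\v{c}un recovered a sheaf
from its coalgebra, and an \'{e}tale Lie groupoid from its Hopf
algebroid \cite{Mrc02,Mrc07,Mrc07b}. Starting from these two results,
Kali\v{s}nik and Mr\v{c}un \cite{KM} proved that $\Cc$ is an
equivalence of Morita categories. The groupoid reconstruction of
\cite{Mrc07} defines the source map by means of the antipode, so it
does not apply to bimodules, and \cite{KM} carries out a second
reconstruction for them. A moment map is glued from local pieces and
the grouplike elements of tensor products are classified. The left
and the right action are then constructed, their axioms are checked
on representatives, and two comparison maps are shown to respect the
actions.

In this paper we show that one reconstruction is enough, provided it
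is done for categories instead of groupoids. Any bialgebroid whose
stalks are free on their grouplike elements comes from an \'{e}tale
category (Proposition \ref{category}). For an $A$-$B$-bimodule $\cM$
we apply this to the bialgebroid
\[
\begin{pmatrix} A & \cM \\ 0 & B \end{pmatrix},
\]
and obtain a category of the form $G\sqcup P\sqcup H$. Its source map
contains the moment map of $P$, its multiplication contains both
actions, and the category axioms contain all the identities that
these have to satisfy. The antipode is needed only to show that the
arrows of $G$ are invertible, and closure of the algebraic category
under composition becomes a corollary. The result is the theorem of
\cite{KM} in its full generality, non-Hausdorff groupoids included
(Theorem \ref{main}). We take from the literature the definitions of
the two Morita categories and of the convolution structures, but none
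of the reconstruction theorems.

Several ingredients are borrowed. Lemmas \ref{stalks} and
\ref{sheaves} are due to Mr\v{c}un \cite{Mrc02,Mrc07b}, and
Proposition \ref{tensor} goes back to \cite{Mrc99,Mrc01}; we include
short proofs. Arrows are multiplied as germs, as in \cite{Mrc07}. The
character which defines our source map is the one that defines the
moment map in \cite{KM}, and the stalkwise test for principal
bimodules is also used there. The triangular algebra is a one-sided
version of the linking algebra \cite{BGR}, and $G\sqcup P\sqcup H$ is
what category theorists call a collage \cite{Str}. What we add is the
reconstruction without an antipode and the reduction of bimodules to
it.

\section{Preliminaries}

The ground field $\FF$ is $\RR$ or $\CC$. Manifolds need not be
Hausdorff or second countable, and their components may have
different dimensions, but the base manifolds $M$, $N$ and $X$ are
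always Hausdorff. We work with smooth maps; the same arguments apply
in any class $\mathcal{C}^{k}$, $k\geq 0$. The local ring of germs of
smooth functions at $x$ is denoted by $\cO_{x}$.

We use two standard facts about $\Cc(X)$. A map $s$ into $X$ is
smooth if $u\circ s$ is smooth for all $u\in\Cc(X)$. Every non-zero
algebra homomorphism $\chi\colon\Cc(X)\ra\FF$ is the evaluation at a
unique point. (Let $\chi(e)=1$. If $\ker\chi$ had no common zero, it
would contain a finite sum $w=\sum|u_{i}|^{2}$ which is positive on
$\supp(e)$, and hence also $e=(e/w)w$.)

\subsection{\'{E}tale categories and principal bundles}

A \emph{sheaf} over $M$ is a local diffeomorphism $\pi\colon P\ra M$,
with fibres $P_{x}=\pi^{-1}(x)$. An open set $U\subset P$ is
\emph{elementary} if $\pi|_{U}$ is injective. A continuous map of
sheaves over $M$ is a local diffeomorphism.

An \emph{\'{e}tale category} over $M$ is a category with objects $M$
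whose arrows form a sheaf $t\colon K\ra M$ under the target map, and
whose source map $s$, unit map and multiplication are smooth. The
product $gh$ is defined when $s(g)=t(h)$. We do not ask $s$ to be a
local diffeomorphism. An \emph{\'{e}tale Lie groupoid} is an
\'{e}tale category in which all arrows are invertible and inversion
is smooth; all its structure maps are then local diffeomorphisms.

Let $G$ and $H$ be \'{e}tale Lie groupoids over $M$ and $N$. By a
\emph{$G$-$H$-bibundle} we mean a sheaf $\pi\colon P\ra M$ with a
smooth \emph{moment map} $\phi\colon P\ra N$, a smooth left
$G$-action along $\pi$ and a smooth right $H$-action along $\phi$,
such that $\phi(gp)=\phi(p)$, $\pi(ph)=\pi(p)$ and $(gp)h=g(ph)$. It
is a \emph{principal $H$-bundle over $G$} if $\pi$ is onto and
\begin{equation}\label{shear}
P\times_{N}H\ra P\times_{M}P\;,\qquad (p,h)\mapsto(p,ph)\;,
\end{equation}
is a diffeomorphism. (The usual definition only requires $\pi$ to be
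a submersion, which is equivalent since $H$ is \'{e}tale.) The Morita
category $\EtGPD$ has \'{e}tale Lie groupoids as objects and
isomorphism classes of principal bundles as morphisms. Composition is
given by $P\ten_{H}Q=(P\times_{N}Q)/H$, and the identity of $G$ is
the bundle $G$ \cite{MoMr,Mrc99}.

\subsection{Bialgebroids and their bimodules}

Put $A_{0}=\Cc(M)$. All $A_{0}$-modules are locally unitary: any
finitely many elements are fixed by some $e\in A_{0}$. The
\emph{stalk} of a module $C$ at $x\in M$ is
\[
C_{x}=C/\{c\mid uc=0\text{ for some }u\in A_{0}\text{ with }u_{x}=1\}
\cong\cO_{x}\ten_{A_{0}}C\;,
\]
and the image $c_{x}$ of $c\in C$ is its \emph{germ}. Stalks commute
with direct sums and tensor products. If $c_{x}=d_{x}$, then $uc=ud$
for all $u$ supported near $x$, and so $c_{y}=d_{y}$ for all $y$ near
$x$. A partition of unity writes any $c$ as a finite sum
$\sum u_{i}c$ subordinate to a given open cover, whence:
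\begin{enumerate}
\item[(L)] An element whose germs all vanish is zero, and a submodule
which maps onto every stalk is the whole module. In particular, a
homomorphism is surjective, or bijective, if and only if it is so on
all stalks.
\end{enumerate}

An $A_{0}$-\emph{coalgebra} is a module $C$ with a coassociative
$A_{0}$-linear comultiplication $\cm\colon C\ra C\ten_{A_{0}}C$,
written $\cm(c)=\sum c_{(1)}\ten c_{(2)}$, and a counit
$\cu\colon C\ra A_{0}$. Its stalks are $\cO_{x}$-coalgebras. A germ
$p\in C_{x}$ is \emph{grouplike} if $\cm(p)=p\ten p$ and $\cu(p)=1$.
\emph{A basis of $C_{x}$ consisting of grouplike germs contains every
grouplike germ.} Indeed, if $\sum r_{p}p$ is grouplike, then
$r_{p}r_{q}=0$ for $p\neq q$ and $\sum r_{p}=1$. As $\cO_{x}$ is
local, one coefficient is invertible, so it equals $1$ and the others
vanish.

A \emph{bialgebroid} over $M$ is an associative algebra $A$,
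containing $A_{0}$ as a subalgebra in which it has two-sided local
identities, with a coalgebra structure on the left $A_{0}$-module
$A$. One requires $\cu(u)=u$ and $\cm(u)=u\ten e$ whenever
$u,e\in A_{0}$ and $eu=u$, and
\begin{enumerate}
\item[(B1)] $\sum a_{(1)}v\ten a_{(2)}=\sum a_{(1)}\ten a_{(2)}v$,
\item[(B2)] $\cu(ab)=\cu(a\cu(b))$,
\item[(B3)] $\cm(ab)=\sum a_{(1)}b_{(1)}\ten a_{(2)}b_{(2)}$
\end{enumerate}
for $a,b\in A$ and $v\in A_{0}$. A \emph{Hopf algebroid} has in
addition an $\FF$-linear antimultiplicative involution $S$, the
antipode, with $S|_{A_{0}}=\id$ and
$\sum S(a_{(1)})a_{(2)}=\cu(S(a))$.

Let $B$ be a bialgebroid over $N$, and $B_{0}=\Cc(N)$. A
\emph{preprincipal $A$-$B$-bimodule} is an $A$-$B$-bimodule $\cM$,
locally unitary over $A_{0}$ and $B_{0}$, with an $A_{0}$-coalgebra
structure such that (B1) holds on $\cM\times B_{0}$, while (B2) and
(B3) hold on $A\times\cM$ and on $\cM\times B$. It is
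\emph{principal} if $\cu$ is onto and
\[
\overline{\cm}\colon\cM\ten_{B_{0}}B\ra\cM\ten_{A_{0}}\cM\;,\qquad
m\ten b\mapsto\sum m_{(1)}\ten m_{(2)}b\;,
\]
is bijective. Homomorphisms preserve both the bimodule and the
coalgebra structure. Hopf algebroids and isomorphism classes of
preprincipal bimodules form a category $\HoALGD^{\infty}$
\cite{Mrc01,KM}. The identity of $A$ is the bimodule $A$, and
composition is given by $\cM\ten_{B}\cN$, with
\[
\cm(m\ten n)=\sum(m_{(1)}\ten n_{(1)})\ten(m_{(2)}\ten n_{(2)})\;,
\qquad \cu(m\ten n)=\cu(m\cu(n))\;.
\]
Note that antipodes play no part in the morphisms of this category.

\begin{dfn}[\cite{Mrc07,KM}]\rm\label{lg}
A coalgebra, or a preprincipal bimodule, is \emph{locally grouplike}
if the grouplike germs form a basis of each stalk. A Hopf algebroid
$A$ is \emph{locally grouplike} if each stalk $A_{x}$ has as a basis
the set of germs $a_{x}$ of those $a\in A$ for which $\cu(a)_{x}=1$
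and
\begin{equation}\label{Sinv}
\cm(a)=a\ten a'\;,\qquad \cm(S(a))=S(a')\ten S(a)
\end{equation}
for some $a'\in A$.
\end{dfn}

In (\ref{Sinv}) we have $a=\cu(a)a'$, so $a'_{x}=a_{x}$ and this germ
is grouplike. Thus a locally grouplike Hopf algebroid is locally
grouplike as a coalgebra, and all its grouplike germs are of this
form.

\subsection{Convolution}\label{conv}

Let $\pi\colon P\ra M$ be a sheaf. We use $\pi$ to identify germs of
functions at $p\in P$ with elements of $\cO_{\pi(p)}$, and consider
families $f=(f[p])_{p\in P}$ with $f[p]\in\cO_{\pi(p)}$. For
$U\subset P$ elementary and $u\in\Cc(\pi(U))$, let $uU$ be the family
equal to $u_{\pi(p)}$ at $p\in U$ and to zero elsewhere. The
$\Cc(M)$-module $\Cc(P)$ is the span of all the $uU$. This is the
definition of \cite{CM}, and it is the usual one if $P$ is Hausdorff.

\begin{lem}\label{stalks}
The stalk $\Cc(P)_{x}$ is the free $\cO_{x}$-module on $P_{x}$, with
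$f_{x}=\sum_{p\in P_{x}}f[p]\,p$. A local section of $\pi$ is smooth
if and only if it is locally of the form $x\mapsto f_{x}$ for some
$f\in\Cc(P)$.
\end{lem}

\begin{proof}
Identify $p\in P_{x}$ with the germ $(eU)_{x}$, where $p\in U$ and
$e_{x}=1$. Any two such choices of $eU$ agree after a cutoff near
$x$, so they have the same germ. The germ $(uU)_{x}$ is $u_{x}p$ if
$U$ contains a point $p$ over $x$, and is zero otherwise. Hence
$P_{x}$ spans the stalk, and it is a basis because the functionals
$f\mapsto f[p]$ are dual to it. Near $x$, the germs of $eU$ form the
smooth section $(\pi|_{U})^{-1}$, and so do the germs of any $f$ with
$f_{x}=p$.
\end{proof}

The coalgebra structure of $\Cc(P)$ is given by $\cu(uU)=u$ and
$\cm(uU)=uU\ten eU$, where $eu=u$. On stalks these formulas say that
the points of $P$ are grouplike. Hence they are well defined by (L),
the coalgebra $\Cc(P)$ is locally grouplike, and its grouplike germs
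are exactly the points of $P$.

Suppose that $\phi\colon P\ra N$ is smooth. For $p\in P_{x}$, let
$p^{\ast}\colon\cO_{\phi(p)}\ra\cO_{x}$ be the composition with
$\phi\circ(\pi|_{U})^{-1}$, where $U$ is an elementary neighbourhood
of $p$. We also apply $p^{\ast}$ to functions on $N$. Given sheaves
$Q\ra N$ and $E\ra M$, and a smooth map $P\times_{N}Q\ra E$,
$(p,q)\mapsto pq$, over $M$, the \emph{convolution}
$\Cc(P)\times\Cc(Q)\ra\Cc(E)$ is defined by
\begin{equation}\label{convolution}
(ff')_{x}=\sum_{p\in P_{x}}\;\sum_{q\in Q_{\phi(p)}}
f[p]\;p^{\ast}(f'[q])\;pq\;.
\end{equation}
On generators this reads $(uU)(vV)=w(UV)$, with
$w=u\cdot(v\circ\phi\circ(\pi|_{U})^{-1})$, from which one reads off
(B1)--(B3). In the following instances, the associativity laws follow
from those of the underlying maps and from
$(pq)^{\ast}=p^{\ast}q^{\ast}$ (see \cite{Mrc99,Mrc01,Mrc07}).
\begin{enumerate}
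\item[(a)] An \'{e}tale category $K$ gives a bialgebroid $\Cc(K)$,
with $\pi=t$, $\phi=s$, and $\Cc(M)$ embedded along the units. For an
\'{e}tale Lie groupoid, inversion induces an antipode. Every $uU$
with $s|_{U}$ injective satisfies (\ref{Sinv}) with $a'=eU$, so this
Hopf algebroid is locally grouplike.
\item[(b)] A $G$-$H$-bibundle $P$ gives a preprincipal
$\Cc(G)$-$\Cc(H)$-bimodule $\Cc(P)$.
\item[(c)] For composable principal bundles, the quotient map
$P\times_{N}Q\ra P\ten_{H}Q$ gives a homomorphism of preprincipal
bimodules
\[
\Omega\colon\Cc(P)\ten_{\Cc(H)}\Cc(Q)\ra\Cc(P\ten_{H}Q)\;.
\]
\end{enumerate}
If $f_{x}=p$, $f'_{\phi(p)}=q$ and $v\in\Cc(N)$, then
(\ref{convolution}) gives
\begin{equation}\label{recover}
(fv)_{x}=(p^{\ast}v)\,p\;,\qquad (ff')_{x}=pq\;.
\end{equation}
The value of $p^{\ast}v$ at $x$ is $v(\phi(p))$. Thus convolution
determines both the map $\phi$ and the products $pq$.

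\section{The \'{e}tale category associated to a bialgebroid}

\subsection{The sheaf of grouplike germs}

\begin{lem}\label{sheaves}
{\rm (i)} Every locally grouplike $\Cc(M)$-coalgebra $C$ is
isomorphic to $\Cc(P)$ for some sheaf $P$ over $M$.

{\rm (ii)} A coalgebra isomorphism $\theta\colon\Cc(P)\ra\Cc(P')$
restricts, on stalks, to an isomorphism of sheaves $P\ra P'$.
\end{lem}

\begin{proof}
(i) Let $P_{x}$ be the set of grouplike germs at $x$, and let $P$ be
the disjoint union of these sets. If $c_{x}\in P_{x}$, then
$\cm(c)-c\ten c$ and $\cu(c)-1$ vanish near $x$, so $c_{y}\in P_{y}$
for all $y$ in an open neighbourhood $W$ of $x$. Two sections of the
form $y\mapsto c_{y}$ agree on an open set. Hence the sets
$c_{W}=\{c_{y}\mid y\in W\}$ are charts which make $P$ a sheaf.

Send each element of $C$ to the family of coefficients of its germs.
This linear map is injective by (L), and it takes $uc$ to $u\,c_{W}$
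for $u\in\Cc(W)$. By (L) again, such elements span $C$ and $\Cc(P)$
respectively. We obtain a module isomorphism $C\cong\Cc(P)$ which is
the identity on the bases $P_{x}$, and so preserves $\cm$ and $\cu$.

(ii) The map $\theta$ induces bijections between grouplike germs, and
takes a section $x\mapsto f_{x}$ to $x\mapsto\theta(f)_{x}$. Now
apply Lemma \ref{stalks}.
\end{proof}

\subsection{Source and multiplication}

\begin{prop}\label{category}
Let $t\colon K\ra X$ be a sheaf, and let $A$ be a bialgebroid over
$X$ whose underlying coalgebra is $\Cc(K)$. Then $K$ has a structure
of an \'{e}tale category, with target map $t$, whose convolution
bialgebroid is $A$.
\end{prop}

\begin{proof}
Each stalk $A_{x}$ is a right $A$-module by $a_{x}b=(ab)_{x}$. Let
$g\in K_{x}$. Since $g$ is grouplike, (B2) and (B3) give
\begin{equation}\label{local}
\cu(gb)=\cu(g\cu(b))\;,\qquad
\cm(gb)=\sum gb_{(1)}\ten gb_{(2)}\qquad(b\in A)\;.
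\end{equation}

\emph{Source.} Given $u\in\Cc(X)$, choose $e\in\Cc(X)$ with $eu=u$
and $ge=g$. Then $\cm(gu)=gu\ten g$, and applying $\cu\ten\id$ we get
$gu=\cu(gu)g$. It follows that $u\mapsto\cu(gu)$ is an algebra
homomorphism $\Cc(X)\ra\cO_{x}$, which takes $e$ to $1$. Its value at
$x$ is therefore the evaluation at a unique point $s(g)\in X$. Along
a local section $y\mapsto a_{y}$ of $K$ we have
\[
u(s(a_{y}))=\cu(au)(y)\;.
\]
This shows that $s$ is smooth and that $\cu(gu)=g^{\ast}u$. Thus
\begin{equation}\label{commute}
gu=(g^{\ast}u)\,g\qquad(u\in\Cc(X))\;.
\end{equation}

\emph{Multiplication.} Put $z=s(g)$. By (\ref{commute}) we have
$gb=g(ub)$ whenever $u_{z}=1$, so $gb$ depends only on $b_{z}$. We
obtain a map $A_{z}\ra A_{x}$, $\beta\mapsto g\beta$, satisfying
$g(r\beta)=g^{\ast}(r)\,g\beta$ for $r\in\cO_{z}$. Any $h\in K_{z}$
is the germ of some $b=uU$ with $u_{z}=1$. Both factors of
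$\cm(b)=uU\ten eU$ then have germ $h$, so (\ref{local}) and
(\ref{commute}) show that $gh$ is grouplike. In other words,
$gh\in K_{x}$.

If $a$ and $b$ represent local sections through $g$ and $h$, then
$y\mapsto(a_{y},b_{s(a_{y})})$ parametrises a neighbourhood of
$(g,h)$ in $K\times_{X}K$. In this chart the multiplication is
$y\mapsto(ab)_{y}$, which is smooth by Lemma \ref{stalks}.

\emph{Axioms.} Associativity of $A$ gives $(gh)c=g(hc)$ for all
$c\in A$. For $c=u\in\Cc(X)$ this says that
$(gh)^{\ast}u=g^{\ast}h^{\ast}u$, so $s(gh)=s(h)$. For $c$
representing an arrow $k\in K_{s(h)}$ it then says that
$(gh)k=g(hk)$. The inclusion $\Cc(X)\subset A$ takes $1\in\cO_{x}$ to
a grouplike germ $1_{x}$, which depends smoothly on $x$ by Lemma
\ref{stalks}. We have $s(1_{x})=x$ because $\cu(u)=u$, and $1_{x}g=g$
because $1\in\cO_{x}$ fixes $A_{x}$. Also $g1_{s(g)}=g$ by
(\ref{commute}).

Thus $K$ is an \'{e}tale category and $\Cc(X)$ is embedded along its
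units. Finally,
\[
(ab)_{x}=\sum_{g\in K_{x}}a[g]\;gb
=\sum_{g\in K_{x}}\;\sum_{h\in K_{s(g)}}a[g]\;g^{\ast}(b[h])\;gh\;,
\]
which is (\ref{convolution}).
\end{proof}

\section{The bibundle associated to a bimodule}

In this section $G$ and $H$ are \'{e}tale Lie groupoids over $M$ and
$N$, and we write $A=\Cc(G)$ and $B=\Cc(H)$.

\subsection{The triangular bialgebroid}

\begin{prop}\label{bibundle}
Every locally grouplike preprincipal $A$-$B$-bimodule $\cM$ is
isomorphic to $\Cc(P)$ for a $G$-$H$-bibundle $P$, which is unique up
to isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{sheaves} (i) we may assume that $\cM=\Cc(P)$ as a
coalgebra, for a sheaf $P$ over $M$. Consider the matrix algebra
\[
T=\begin{pmatrix} A & \cM \\ 0 & B \end{pmatrix}.
\]
It has local identities in the diagonal subalgebra
$A_{0}\oplus B_{0}=\Cc(M\sqcup N)$. The direct sum of the three
coalgebra structures makes $T$ a bialgebroid over $M\sqcup N$.
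Indeed, for a pair of matrix entries that can be multiplied,
(B1)--(B3) are axioms of $A$, $\cM$ or $B$, and for any other pair
both sides vanish.

As a coalgebra, $T$ is $\Cc(K)$ for the sheaf $K=G\sqcup P\sqcup H$
over $M\sqcup N$. Proposition \ref{category} makes $K$ an \'{e}tale
category with convolution bialgebroid $T$. By (\ref{recover}), the
subsets $G$ and $H$ keep their given source maps and multiplications,
and $s(P)\subset N$ because $\cM A_{0}=0$ in $T$. So $P$ is the set
of arrows of $K$ from $N$ to $M$. It is therefore a
$G$-$H$-bibundle, with moment map $s|_{P}$ and with both actions
given by composition in $K$. Since the product of $T$ is convolution,
$\cM=\Cc(P)$ as a bimodule.

For uniqueness, an isomorphism $\Cc(P)\cong\Cc(P')$ of preprincipal
bimodules restricts to an isomorphism of sheaves by Lemma
\ref{sheaves} (ii). This preserves the moment map and the actions,
since (\ref{recover}) expresses them through the bimodule structure.
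\end{proof}

\subsection{Principal bundles and tensor products}

\begin{prop}\label{principal}
A $G$-$H$-bibundle $P$ is principal if and only if the bimodule
$\cM=\Cc(P)$ is principal.
\end{prop}

\begin{proof}
The counit is onto at $x$ if and only if $P_{x}\neq\emptyset$. By
(\ref{recover}), the algebra $B_{0}$ acts on the summand $\cO_{x}p$
of $\cM_{x}$ through $p^{\ast}$. Hence
\[
(\cM\ten_{B_{0}}B)_{x}=
\bigoplus_{p\in P_{x}}\cO_{x}p\ten_{\cO_{\phi(p)}}B_{\phi(p)}
\]
is free on $(P\times_{N}H)_{x}$, while $(\cM\ten_{A_{0}}\cM)_{x}$ is
free on $(P\times_{M}P)_{x}$. On these bases,
$\overline{\cm}(p\ten h)=p\ten ph$. By (L), the map $\overline{\cm}$
is bijective exactly when (\ref{shear}) is, and a bijective map of
sheaves over $M$ is a diffeomorphism.
\end{proof}

\begin{prop}\label{tensor}
For composable principal bundles $P$ and $Q$, the map $\Omega$ is an
isomorphism.
\end{prop}

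\begin{proof}
Fix $x\in M$ and $p\in P_{x}$. Every point of $P_{x}$ has the form
$ph$, so $\Cc(P)_{x}$ is spanned over $\cO_{x}$ by $pB$. Therefore
$(\Cc(P)\ten_{B}\Cc(Q))_{x}$ is spanned by the tensors $p\ten f'$
with $f'\in\Cc(Q)$. As $pv=(p^{\ast}v)p$ for $v\in B_{0}$, these
depend only on the germ $f'_{\phi(p)}$, and the tensors $p\ten q$
with $q\in Q_{\phi(p)}$ already span. Since $P$ is principal,
$\Omega$ takes this spanning family bijectively to the basis
$(P\ten_{H}Q)_{x}$. Now apply (L).
\end{proof}

\section{The equivalence of categories}

We can now prove the main theorem of \cite{KM}, including the
assertion that its target is a category.

\begin{theo}\label{main}
Locally grouplike Hopf algebroids and isomorphism classes of locally
grouplike principal bimodules form a subcategory $\LgHoALGD$ of
$\HoALGD^{\infty}$, and
\[
\Cc\colon\EtGPD\ra\LgHoALGD
\]
is an equivalence of categories.
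\end{theo}

\begin{proof}
(i) Let $A$ be a locally grouplike Hopf algebroid over $M$. By Lemma
\ref{sheaves} and Proposition \ref{category} we may identify $A$, as
a bialgebroid, with $\Cc(G)$ for an \'{e}tale category $G$. We claim
that $G$ is an \'{e}tale Lie groupoid.

Write an arrow $g\in G_{x}$ as $g=a_{x}=a'_{x}$, with $a$ and $a'$ as
in (\ref{Sinv}). The antipode axiom for the element $S(a)$ reads
\[
a'S(a)=\cu(a)\;.
\]
At $x$, the right side has germ $1_{x}$, and by (\ref{convolution})
the germ of the left side is a linear combination of arrows $gh$.
Hence $gh=1_{x}$ for some $h$. A category in which every arrow has a
right inverse is a groupoid. The units are open in $G$, so the pairs
$(g,g^{-1})$ form an open subset of $G\times_{M}G$. The local
diffeomorphism $\pr_{1}$ maps this subset bijectively onto $G$, so
inversion is smooth. This proves the claim.

(ii) For \'{e}tale Lie groupoids $G$ and $H$, Propositions
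\ref{bibundle} and \ref{principal} show that $P\mapsto\Cc(P)$ is a
bijection from isomorphism classes of principal $H$-bundles over $G$
to isomorphism classes of locally grouplike principal
$\Cc(G)$-$\Cc(H)$-bimodules. These bijections preserve identities,
and they preserve composition by Proposition \ref{tensor}.

(iii) Bimodules and their tensor products depend only on the
underlying bialgebroids. So by (i) and (ii), the identity bimodule of
a locally grouplike Hopf algebroid has the form $\Cc(G)$, and the
tensor product of two locally grouplike principal bimodules has the
form $\Cc(P\ten_{H}Q)$. Both are locally grouplike and principal,
which shows that $\LgHoALGD$ is a subcategory. The functor $\Cc$ is
fully faithful by (ii). It is essentially surjective by (i), because
a bialgebroid isomorphism $A\cong\Cc(G)$ makes $\Cc(G)$ an
$A$-$\Cc(G)$-bimodule which is invertible in $\LgHoALGD$.
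\end{proof}

\end{document}
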